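\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title{The Sharp Form of the Kim--Milman Contraction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
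Kim and Milman extended Caffarelli's contraction theorem to products of a Gaussian measure and radial log-concave measures $e^{-\rho(|x|)}dx$ with $\rho'''\le0$, perturbed by a log-concave factor with the same rotational symmetries. We find the optimal hypothesis: on a factor of dimension $d$, it is the concavity of $\rho'(r)-(d-1)/r$. Under this condition, which does not imply log-concavity, the Brenier map is a contraction. When it fails, some tensor power has a symmetric log-concave perturbation onto which no map contracts it. For an arbitrary compact symmetry group, we show that if contractions exist in all tensor powers, then the Brenier maps are contractions. For polar groups, which include all finite groups, we give a necessary and sufficient pointwise condition on the potential. For semi-convex potentials, the same condition decides whether the heat flow preserves symmetric log-concavity. Applications include matrix ensembles and a dimension-free Lipschitz bound for perturbations which are only even.
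\end{abstract}

\section{Introduction}

Caffarelli \cite{Caf} proved that the Brenier map from a Gaussian measure onto any of its log-concave perturbations is a contraction. This paper concerns the following extension to non-Gaussian sources \cite[Theorems 1.1 and 1.3]{KM}. Write $x=(x_0,\dots,x_k)$ according to an orthogonal decomposition $\R^n=E_0\oplus\dots\oplus E_k$, and let $d_i=\dim E_i$.

\begin{thm*}[Kim--Milman]
Let $\mu=e^{-U}dx$ and $\nu=e^{-V}\mu$ be probability measures on $\R^n$, with
\begin{equation}\label{eq:U}
U(x)=Q(x_0)+\sum_{i=1}^k\rho_i(|x_i|),
\end{equation}
where $Q$ is a quadratic polynomial with positive-definite Hessian. Suppose that $U\in C^{3,\alpha}_{loc}$ is convex, that $\rho_i'''\le0$ on $\R_+$, and that $V$ is convex and depends only on $x_0,|x_1|,\dots,|x_k|$. Then $\nu$ is the image of $\mu$ under a contraction, and the Brenier map is such a contraction.
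\end{thm*}

Here a contraction is a $1$-Lipschitz map of Euclidean space into itself. The Brenier map is the $\mu$-a.e.\ unique gradient of a convex function which pushes $\mu$ forward to $\nu$ \cite{McC}; by uniqueness, it commutes with the common orthogonal symmetries of $\mu$ and $\nu$. Throughout, $V$ may take the value $+\infty$.

\subsection{Main Result}

We determine the source measures for which this theorem is true. All potentials $U$ are assumed locally Lipschitz. For the converse statements we also assume that
\begin{equation}\label{eq:tame}
\int\big(|x|^3+|\nabla U|\big)\,d\mu<\infty ,
\end{equation}
which holds, for instance, whenever $U$ is convex.

\begin{thm}\label{thm:radial}
Say that $\rho$ is \emph{$d$-admissible} if it is differentiable on $(0,\infty)$ and
\begin{equation}\label{eq:adm}
r\mapsto\rho'(r)-\frac{d-1}{r}\quad\text{is concave on }(0,\infty).
\end{equation}
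\begin{enumerate}
\item Let $\mu=e^{-U}dx$ and $\nu=e^{-V}\mu$ be probability measures, where $U$ has the form \eqref{eq:U} and $V$ is convex and depends only on $x_0,|x_1|,\dots,|x_k|$. If each $\rho_i$ is $d_i$-admissible, then the Brenier map from $\mu$ to $\nu$ is a contraction.
\item Let $\mu=e^{-\rho(|x|)}dx$ be a probability measure on $\R^d$ satisfying \eqref{eq:tame}, with $\rho$ not $d$-admissible. Then there are $k\ge1$ and a convex $V$ on $(\R^d)^k$, depending only on $|x_1|,\dots,|x_k|$, such that $e^{-V}\mu^{\otimes k}$ is a probability measure which is not the image of $\mu^{\otimes k}$ under any contraction.
\end{enumerate}
\end{thm}

For smooth $\rho$, condition \eqref{eq:adm} reads $\rho'''(r)\le2(d-1)/r^3$. So the hypothesis $\rho'''\le0$ is necessary for one-dimensional factors, and can be weakened in every higher dimension. For example, $(1+|x|^2)^ae^{-|x|^2/2}$ with $a\ge0$ is admissible exactly when $a\le2(d-1)$. It satisfies $\rho'''\le0$ only for $a=0$, and is not log-concave for $a>1/2$.

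Neither the product structure nor the particular symmetry group is essential. Let $G$ be a closed subgroup of $O(n)$, and let $\mu=e^{-U}dx$ be a $G$-invariant probability measure. A \emph{$G$-perturbation} of $\mu$ is a probability measure $e^{-V}\mu$ with $V$ convex and $G$-invariant. Set
\[
L=\Delta-\ip{\nabla U,\nabla},\qquad h_\theta(x)=\max_{g\in G}\ip{g\theta,x}\quad(\theta\in\R^n),
\]
and let $K_\theta$ be the relative interior of the convex cone $\{x:\ h_\theta(x)=\ip{\theta,x}\}$. The function $h_\theta$ is smooth near $K_\theta$ (Lemma \ref{lem:cone}). Consider two conditions on the directional derivatives $\partial_\theta U$:
\begin{itemize}
\item[(C)] for every $\theta$, $\partial_\theta U$ exists on $K_\theta$, and $Lh_\theta=\Delta h_\theta-\partial_\theta U$ is convex there;
\item[(C$_0$)] for every $\theta$, $\partial_\theta U$ exists on $K_\theta$ and is concave there.
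\end{itemize}
For $G=O(d)$ these are \eqref{eq:adm} and the concavity of $\rho'$, respectively. For finite $G$ they coincide.

The group $G$ is \emph{polar} \cite{Dad} if some linear subspace $\Sigma$, called a section, meets every orbit and is orthogonal to the orbits wherever it meets them. Examples are all finite groups (with $\Sigma=\R^n$), the group $1\times O(E_1)\times\dots\times O(E_k)$, and the groups behind the spectral and singular value decompositions of matrices.

\begin{thm}\label{thm:main}
Let $G\subset O(n)$ be closed, and let $\mu=e^{-U}dx$ be a $G$-invariant probability measure satisfying \eqref{eq:tame}. The following are equivalent:
\begin{itemize}
\item[(a)] for every $k$, each $G^k$-perturbation of $\mu^{\otimes k}$ is the image of $\mu^{\otimes k}$ under some contraction;
\item[(b)] for every $k$, the Brenier map from $\mu^{\otimes k}$ to each of its $G^k$-perturbations is a contraction.
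\end{itemize}
They follow from \textup{(C$_0$)} and imply \textup{(C)}. If $G$ is polar, they are equivalent to \textup{(C)}.
\end{thm}

The contractions in (a) are not required to have any symmetry.

\subsection{The Reduction}

Both directions pass through one property of $L$: it should make an invariant convex function convex along the pieces where that function is affine. Let $\cC_G$ denote the class of $G$-invariant convex functions on $\R^n$ with Lipschitz gradient.

\begin{dfn*}
A \emph{flat pair} for $u\in\cC_G$ is a pair $(X,Y)$ of bounded random vectors, each having a bounded density, such that $\E[Y|X]=X$ and $\nabla u(X)=\nabla u(Y)$ almost surely. We say that \emph{$(U,G)$ has property \textup{(F)}} if
\[
\E\,Lu(X)\le\E\,Lu(Y)\qquad\text{for every $u\in\cC_G$ and every flat pair $(X,Y)$ for $u$.}
\]
\end{dfn*}

For a flat pair, convexity gives $u(Y)-u(X)=\ip{\nabla u(X),Y-X}$, and so $\E u(X)=\E u(Y)$. Let $P_t$ denote the Markov semi-group generated by $L$, that is, the one associated with the Dirichlet form $\int|\nabla f|^2d\mu$.

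\begin{thm}\label{thm:F}
Let $G\subset O(n)$ be closed, and let $\mu=e^{-U}dx$ be a $G$-invariant probability measure.
\begin{enumerate}
\item If \textup{(F)} holds, the Brenier map from $\mu$ to each of its $G$-perturbations is a contraction.
\item If \eqref{eq:tame} and statement \textup{(a)} of Theorem \ref{thm:main} hold, then \textup{(F)} holds.
\item Assume \eqref{eq:tame}, and that $U+C|x|^2$ is convex for some $C$. Then \textup{(F)} holds if and only if $P_t(e^{-V})$ is log-concave for all $t\ge0$ and all $G$-perturbations $e^{-V}\mu$.
\end{enumerate}
\end{thm}

For polar groups, (F) is equivalent to (C), so the third part gives the sharp form of \cite[Theorem 1.2]{KM}. It also explains the coincidence, noted in \cite{KM}, that the heat flow and the Brenier map work under the same hypotheses.

The second part is the main new step, and we outline it here. Contractions onto small perturbations of $\mu^{\otimes k}$ linearize to a monotone vector field. We use the perturbation $(\sum_iu(x_i)-ka)_+$ with $a>\int u\,d\mu$. By the law of large numbers, $\mu^{\otimes k}$ barely sees it, and this forces the field to be almost trivial at typical points. Monotonicity carries this information to atypical points. The outcome is that one implicit step of the heat flow, started from a measure dominated by $\mu$ in the convex order, cannot raise the mean of $u$ above $\int u\,d\mu$. Letting the step size tend to zero gives (F).

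\subsection{Applications}

Theorem \ref{thm:main} covers sources which are not products, among them the Schatten measures $e^{-\|X\|_p^p}dX$, $1\le p\le2$, on matrices (Section \ref{sec:apps}). Their isoperimetric and Poincar\'e inequalities therefore pass with no loss to their invariant log-concave perturbations. The theorem also shows that rotational symmetry cannot be replaced by evenness: for $n\ge2$, $G=\{\pm\Id\}$ and $U\in C^1$, only Gaussian measures satisfy (a). For the basic examples, however, this replacement costs only a constant factor.

\begin{thm}\label{thm:even}
Let $\mu=e^{-U}dx$ be a probability measure, with $U$ as in \eqref{eq:U} and $\rho_i(r)=c_ir^{p_i}$, where $c_i>0$ and $1<p_i\le2$. Let $\nu=e^{-V}\mu$ be a probability measure, with $V$ convex and invariant under each of the maps $x_i\mapsto-x_i$, $i\ge1$. Then the Brenier map from $\mu$ to $\nu$ is $\lambda$-Lipschitz, where $\lambda=\max_i(p_i-1)^{-1/p_i}$.
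\end{thm}

Functional inequalities for even perturbations of such measures were studied in \cite{BK,CR}.

\subsection{Afterthoughts}

Caffarelli's theorem has been extended in many other directions, among them Lipschitz bounds under other comparisons between the two potentials \cite{CFJ,GS,AF} and a hyperbolic version \cite{Rot}. We know of no earlier converse to the Kim--Milman theorem, and of no earlier weakening of its third-derivative hypothesis for products. For a single radial factor, the function $\rho(r)-(d-1)\log r$ already appears in \cite[Section 5.1]{KM}. Without symmetry, Kolesnikov \cite{Kol} showed that only Ornstein--Uhlenbeck semi-groups preserve log-concavity.

Our proof of sufficiency rests on Wasserstein projections in the convex order \cite{GJ,ACJ,GLS}. They were linked to Caffarelli's theorem in \cite{GJ,FGP}. Recently Gozlan \cite{Goz} proved the Gaussian case directly from them, by comparing Hessians and densities along a martingale which moves in the affine pieces of the dual potential. Section \ref{sec:suff} is an equivariant, entropic variant of that argument, and the Laplacian comparison in Proposition \ref{prop:CF} adapts \cite[Lemma 3.1]{Goz}. Property (F) is in the spirit of the structure condition of Alvarez, Lasry and Lions \cite{ALL}. The implicit step used in Sections \ref{sec:nec} and \ref{sec:heat} is that of Jordan, Kinderlehrer and Otto \cite{JKO}.

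Two questions are left open. For non-polar groups, our necessary and sufficient condition is (F) for all tensor powers, and we do not know whether it reduces to (C). We also do not know whether the constant in Theorem \ref{thm:even} can be kept bounded as $p_i\to1$. Tensor powers cannot be omitted from the converse statements; see Example \ref{ex:k1}.

\subsection{Organization}

Sections \ref{sec:suff} and \ref{sec:nec} prove the first two parts of Theorem \ref{thm:F}. Section \ref{sec:point} compares (F) with the pointwise conditions and deduces Theorems \ref{thm:radial} and \ref{thm:main}. Section \ref{sec:apps} contains the applications, and Section \ref{sec:heat} treats the heat flow.

\section{Proof of Theorem \ref{thm:F}: sufficiency}\label{sec:suff}

We write $H(\cdot|\cdot)$ for relative entropy, identifying a random vector with its law. We write $\cW_2$ for the quadratic Wasserstein distance, and $B_R$ for the centered closed ball of radius $R$. For a convex $f:\R^n\to\R$ and $t>0$, let
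\[
f_t(x)=\min_z\Big\{f(z)+\frac{|x-z|^2}{2t}\Big\}.
\]
This Moreau envelope is convex, its gradient is $1/t$-Lipschitz, and $\nabla f_t(z+t\theta)=\theta$ whenever $\theta\in\partial f(z)$. By a \emph{proximal map} we mean a map $\Id-\nabla u$, where $u\in\cC_G$ and $\nabla u$ is $1$-Lipschitz. Such a map is both a contraction and the gradient of a convex function.

\subsection{Projection in the convex order}

Apart from the symmetry, the next lemma is known \cite{GJ,GLS,Goz}.

\begin{lem}\label{lem:proj}
Let $\alpha,\beta$ be $G$-invariant probability measures with compact supports and bounded densities. There are a $G$-invariant convex $f:\R^n\to\R$ and bounded random vectors $X_0,Y_0,\Theta$ such that, with $X_t=X_0+t\Theta$ and $Y_t=Y_0+t\Theta$:
\begin{enumerate}
\item $X_1\sim\alpha$, $Y_0\sim\beta$, $\E[Y_0|X_0,\Theta]=X_0$ and $\E|\Theta|^2\le\cW_2^2(\alpha,\beta)$.
\item $\Theta\in\partial f(X_0)\cap\partial f(Y_0)$ almost surely. In particular, the proximal map $S=\Id-\nabla f_1$ sends $X_1$ to $X_0$ and $Y_1$ to $Y_0$.
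\item $(X_t,Y_t)$ is a flat pair for $f_t$, for each $t\in(0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
As $(X,Y)$ ranges over the couplings of $\alpha$ and $\beta$, the functions $b(x)=\E[Y|X=x]$ form a convex, weakly compact subset of $L^2(\alpha;\R^n)$. Let $b$ be its nearest point to $\Id$. By uniqueness, $b$ is $G$-equivariant. Fix a coupling realizing $b$, and put $X_0=b(X)$, $\Theta=X-b(X)$ and $Y_0=Y$. The first assertion follows, the last inequality by Jensen.

The first-order condition for $b$ says that $\E\ip{\Theta,Y'}\le\E\ip{\Theta,Y}$ for every coupling $(X,Y')$ of $\alpha$ and $\beta$. By Kantorovich duality, there is a convex Lipschitz $f$ with
\[
\E f(Y)+\E f^*(\Theta)=\E\ip{\Theta,Y}.
\]
The laws of $Y$ and $\Theta$ are invariant, so averaging $f$ over $G$ does not increase the left-hand side. We may thus take $f$ invariant. Equality in Young's inequality gives $Y\in\partial f^*(\Theta)$. This set is closed and convex, so it also contains $X_0=\E[Y|X]$. This proves the second assertion.

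It follows that $\nabla f_t(X_t)=\nabla f_t(Y_t)=\Theta$ and $\E[Y_t|X_t]=X_t$. Since $S$ is a contraction, $\mathbb P(Y_1\in A)\le\beta(S(A))\le C|A|$ for compact $A$, so $Y_1$ has a bounded density. Finally, $X_t$ and $Y_t$ are the images of $X_1$ and $Y_1$ under the bi-Lipschitz map $S_t=\Id-(1-t)\nabla f_1$, so they have bounded densities too.
\end{proof}

\subsection{The entropy inequality}

For a bounded random vector $Z$ with density $\varrho$, let $\cE_U(Z)=\int\varrho\log\varrho\,dx+\E U(Z)$; set $\cE_U(Z)=+\infty$ if there is no density. This equals $H(Z|\mu)$ when $\mu=e^{-U}dx$ is a probability measure.

\begin{lem}\label{lem:ent}
Let $U$ be any $G$-invariant locally Lipschitz function such that $(U,G)$ has property \textup{(F)}. In the setting of Lemma \ref{lem:proj},
\[
\cE_U(X_0)+\cE_U(Y_1)\le\cE_U(X_1)+\cE_U(Y_0).
\]
\end{lem}

\begin{proof}
Let $Z_t$ denote either $X_t$ or $Y_t$. For $t\in(0,1]$, changing variables by $S_t$ gives
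\[
\cE_U(Z_t)=\cE_0(Z_1)-\E\log\det\big(\Id-(1-t)D^2f_1(Z_1)\big)+\E\,U(Z_0+t\Theta).
\]
Since $\nabla f_t\circ S_t=\nabla f_1$, we have $D^2f_t(S_tx)=D^2f_1(x)\,(\Id-(1-t)D^2f_1(x))^{-1}$ for a.e.\ $x$. Hence $\frac{d}{dt}\cE_U(Z_t)=-\E\,Lf_t(Z_t)$. Applying (F) and integrating over $[t,1]$,
\[
\cE_U(X_t)-\cE_U(X_1)\le\cE_U(Y_t)-\cE_U(Y_1).
\]
Now let $t\to0$. By lower semi-continuity, $\cE_U(X_0)\le\liminf\cE_U(X_t)$. On the other side, $Y_0$ is the image of $Y_t$ under the contraction $\Id-t\nabla f_t$. By the area formula, the density of $Y_0$ at the point $Y_0$ is a.s.\ at least the density of $Y_t$ at the point $Y_t$. Thus $\cE_0(Y_t)\le\cE_0(Y_0)$, while $\E U(Y_t)\to\E U(Y_0)$.
\end{proof}

Suppose now that $\beta=e^{-V}\mu$ is a compactly supported $G$-perturbation, where we may take $V$ lower semi-continuous. Jensen's inequality gives $\E V(X_0)\le\E V(Y_0)=-H(\beta|\mu)$. Since $H(X_0|\beta)=H(X_0|\mu)+\E V(X_0)$, Lemma \ref{lem:ent} yields
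\begin{equation}\label{eq:key}
H(X_0|\beta)+H(Y_1|\mu)\le H(\alpha|\mu).
\end{equation}

We also need a compactness statement, similar to \cite[Lemma 3.3]{KM}.

\begin{lem}\label{lem:compact}
Let $S_j$ be proximal maps pushing forward $\alpha_j$ to $\beta_j$, where $\alpha_j\to\alpha$ and $\beta_j\to\beta$ weakly as probability measures. Then some proximal map pushes forward $\alpha$ to $\beta$.
\end{lem}

\begin{proof}
By tightness, $S_j(0)$ is bounded. By Arzel\`a--Ascoli, a subsequence converges locally uniformly. The limit is a proximal map, and it pushes forward $\alpha$ to $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}(1)]
Let $\nu$ be a $G$-perturbation, and let $\alpha,\beta$ be $\mu,\nu$ conditioned on $B_R$. By \eqref{eq:key}, $H(X_0|\beta)\le-\log\mu(B_R)$, which tends to $0$ as $R\to\infty$. By Pinsker's inequality, the law of $X_0=S(X_1)$ converges to $\nu$. Lemma \ref{lem:compact} gives a proximal map pushing forward $\mu$ to $\nu$. It is a contraction, and by uniqueness it is the Brenier map.
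\end{proof}

\section{Proof of Theorem \ref{thm:F}: necessity}\label{sec:nec}

\subsection{Linearization}

In this subsection $m$ is a probability measure on $\R^D$ with a positive continuous density and a finite third moment. Constants may depend on $m$.

A \emph{Killing field} is a vector field $\kappa(x)=Ax+b$ with $A$ antisymmetric. Let $\fs(m)$ be the space of Killing fields with $\operatorname{div}(\kappa m)=0$; their flows are isometries preserving $m$. Since the Killing fields form a finite-dimensional space, there are finitely many $\phi_j\in C_c^\infty$ such that
\begin{equation}\label{eq:killing}
\operatorname{dist}(\kappa,\fs(m))\le C\sum_j\Big|\int\ip{\nabla\phi_j,\kappa}\,dm\Big|\qquad\text{for every Killing field }\kappa.
\end{equation}
We also fix a bounded vector field $\zeta$, supported in $B_1$, with $\int\zeta\,dm=0$ and $\int\zeta(y)y^T dm(y)=\Id$. A suitable affine function restricted to $B_1$ will do.

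A vector field $W\in L^1(m)$ is \emph{monotone} if $\ip{W(x)-W(y),x-y}\ge0$ for all $x,y$ in a set of full measure. We say that $W$ has \emph{source} $\omega$ if
\begin{equation}\label{eq:source}
\int\ip{\nabla\phi,W}\,dm=\int\phi\,\omega\,dm\qquad\text{for all Lipschitz }\phi.
\end{equation}
When $(1+|x|)\omega\in L^1(m)$, it suffices to check this for $\phi\in C_c^\infty$, by truncation and mollification.

\begin{lem}\label{lem:lin}
Let $v\ge0$ be Lipschitz, and let $m_\eps$ be the probability measure proportional to $e^{-\eps v}m$. Suppose that for each $\eps>0$ some contraction $T_\eps$ pushes forward $m$ to $m_\eps$. Then there is a monotone $W\in L^1(m)$ with source $v-\int v\,dm$.
\end{lem}

\begin{proof}
The point is to show that, after composition with a symmetry of $m$, $T_\eps$ is within $O(\eps)$ of the identity. Let $q_\eps(x,y)=|x-y|^2-|T_\eps x-T_\eps y|^2\ge0$. Since $|dm_\eps/dm-1|\le C\eps(1+|x|)$,
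\begin{equation}\label{eq:q}
\iint q_\eps\,dm\,dm=O(\eps).
\end{equation}
Along a sequence $\eps\to0$, the maps $T_\eps$ converge locally uniformly to a map $T_0$ preserving $m$. By \eqref{eq:q}, $T_0$ is an isometry. Replacing $T_\eps$ by $T_\eps\circ T_0^{-1}$, we may assume that $T_0=\Id$.

Expanding the squares,
\[
\int q_\eps(x,y)\zeta(y)\,dm(y)=-2x+2A_\eps T_\eps x+c_\eps,\qquad A_\eps=\int\zeta(y)(T_\eps y)^Tdm(y),
\]
where $A_\eps\to\Id$ and $c_\eps\to0$. By \eqref{eq:q}, $T_\eps$ is therefore within $O(\eps)$, in $L^1(m)$, of an affine map with linear part $A_\eps^{-1}$. Inserting this into \eqref{eq:q}, restricted to $B_1\times B_1$, shows that $A_\eps^{-1}$ is within $O(\eps)$ of an orthogonal matrix. So there are isometries $O_\eps\to\Id$ with $\|T_\eps-O_\eps\|_{L^1(m)}=O(\eps)$.

By the inverse function theorem, $O_\eps=\exp(\kappa_\eps)\circ\exp(\kappa_\eps')$, where $\kappa'_\eps\in\fs(m)$, $\kappa_\eps$ lies in a fixed complement of $\fs(m)$, and both tend to $0$. Then
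\[
\int\ip{\nabla\phi_j,\kappa_\eps}\,dm+O(|\kappa_\eps|^2)=\int(\phi_j\circ O_\eps-\phi_j)\,dm=\int\phi_j\,d(m_\eps-m)+O(\eps)=O(\eps),
\]
and \eqref{eq:killing} gives $|\kappa_\eps|=O(\eps)$. Replacing $T_\eps$ by $T_\eps\circ\exp(-\kappa_\eps')$, we conclude that $W_\eps=(\Id-T_\eps)/\eps$ is bounded in $L^1(m)$.

Each $W_\eps$ is monotone, since $T_\eps$ is a contraction. Averaging $\ip{W_\eps(x),y-x}\le\ip{W_\eps(y),y-x}$ over $y\in x+e+B_1$, with $|e|=1$, shows that the $W_\eps$ are locally uniformly bounded. A subsequence converges weak$^*$ in $L^\infty_{loc}$ to some $W\in L^1(m)$, which is monotone on its set of Lebesgue points. If $\phi\in C_c^\infty$ is supported in $B_r$, then
\[
\frac1\eps\int(\phi-\phi\circ T_\eps)\,dm=\frac1\eps\int\phi\,d(m-m_\eps)\longrightarrow\int\phi\,\Big(v-\int v\,dm\Big)dm .
\]
For $R>r$, the contribution of $B_R$ to the left-hand side tends to $\int\ip{\nabla\phi,W}dm$. The contribution of its complement is at most $\|\phi\|_\infty\|W_\eps\|_{L^1(m)}/(R-r)$. Letting $R\to\infty$ gives \eqref{eq:source}.
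\end{proof}

\begin{lem}\label{lem:rigid}
Let $w\in L^1(m)$ be monotone with source $\omega$, and let $\delta=\int(1+|x|^2)|\omega|\,dm<\infty$. Then $\|w-\kappa\|_{L^1(m)}\le C\delta$ for some $\kappa\in\fs(m)$, where $C$ depends only on $m$.
\end{lem}

\begin{proof}
Affine test functions give $\int\omega\,dm=0$ and $\int w\,dm=\int x\,\omega\,dm$. Fix $z$ in the set where $w$ is monotone, and take $\phi$ with $\nabla\phi(x)=(x-z)\min(1,R/|x-z|)$. The functions $\ip{w-w(z),\nabla\phi}$ are non-negative and increase with $R$. Monotone convergence thus gives $\int\ip{w,x}dm=\frac12\int|x|^2\omega\,dm$. Consequently $q(x,y)=\ip{w(x)-w(y),x-y}\ge0$ satisfies $\iint q\,dm\,dm\le C\delta$.

Now $\int q(x,y)\zeta(y)\,dm(y)=\ell(x)-w(x)$ with $\ell$ affine, so $\|w-\ell\|_{L^1(m)}\le C\delta$. Inserting this into the bound for $q$ on $B_1\times B_1$ shows that the symmetric part of $D\ell$ is $O(\delta)$. Hence $w$ is within $C\delta$ of a Killing field. By \eqref{eq:source} and \eqref{eq:killing}, that field is within $C\delta$ of $\fs(m)$.
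\end{proof}

\subsection{One implicit step of the heat flow}

The following lemma constructs one step of the scheme of \cite{JKO}, with the bounds we need.

\begin{lem}\label{lem:jko}
Let $Z$ have law $\sigma$, where $M^{-1}\le d\sigma/d\mu\le M$. For each $\tau>0$ there are a Lipschitz function $\psi_\tau$ with $M^{-1}\le\psi_\tau\le M$, and a function $X_\tau$ of $Z$ with law $\psi_\tau\mu$, such that
\[
Z=X_\tau+\tau\nabla\log\psi_\tau(X_\tau).
\]
Moreover, $\E|X_\tau-Z|^2=o(\tau)$ as $\tau\to0$.
\end{lem}

\begin{proof}
For bounded continuous $\varphi$, put $\varphi^c(y)=\inf_x\{\frac12|x-y|^2-\varphi(x)\}$, so that $\varphi^c\le-\varphi$. We maximize
\[
\mathcal D(\varphi)=\int\varphi^c\,d\sigma-\tau\int e^{-\varphi/\tau}d\mu .
\]
Let $a=\tau\log M$. Replacing $\varphi$ by $\max(\varphi,-a)$ changes $\varphi^c$ to $\min(\varphi^c,a)$. The first term of $\mathcal D$ then drops by at most $M\int(-a-\varphi)_+d\mu$, and the second rises by at least that amount. Replacing $\varphi$ by $\min(\varphi,a)$ raises $\varphi^c$ to at least $\max(\varphi^c,-a)$. The first term then rises by at least $M^{-1}\int(\varphi-a)_+d\mu$, and the second drops by at most that amount. So we may assume $|\varphi|\le a$. Replacing $\varphi$ by $\varphi^{cc}\ge\varphi$ keeps this bound, leaves $\varphi^c$ unchanged, and makes $\varphi$ Lipschitz with constant $2\sqrt a$. By Arzel\`a--Ascoli, a maximizer $\varphi$ with these properties exists. Put $\psi_\tau=e^{-\varphi/\tau}$.

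Where $\varphi^c$ is differentiable, the infimum defining $\varphi^c(y)$ is attained at a single point $R(y)$. Differentiating $\mathcal D(\varphi+s\chi)$ at $s=0$ gives $\int\chi\circ R\,d\sigma=\int\chi\psi_\tau\,d\mu$ for all bounded continuous $\chi$. Thus $X_\tau=R(Z)$ has law $\psi_\tau\mu$. In particular $\varphi$ is a.s.\ differentiable at $X_\tau$, and minimality gives $X_\tau-Z=\nabla\varphi(X_\tau)$, as required. Finally,
\[
\tfrac12\E|X_\tau-Z|^2=\E[\varphi(X_\tau)+\varphi^c(Z)]\le\E[\varphi(X_\tau)-\varphi(Z)]\le\tau\big(H(\sigma|\mu)-H(\psi_\tau\mu|\mu)\big),
\]
where we used $\int\log\psi_\tau\,d\sigma\le H(\sigma|\mu)$. This shows first that $\psi_\tau\mu\to\sigma$ weakly. Lower semi-continuity of entropy then gives the bound $o(\tau)$.
\end{proof}

\subsection{Tensor powers}

\begin{proof}[Proof of Theorem \ref{thm:F}(2)]
Let $(X',Y')$ be a flat pair for $u\in\cC_G$, with laws $\alpha,\beta$. Replace $u$ by $\inf_z\{u(z)+\Lambda|\cdot-z|\}$ with $\Lambda$ large. This function lies in $\cC_G$ and agrees with $u$ on a large ball, so we may assume that $u$ is Lipschitz. By \eqref{eq:tame}, $Lu\in L^1(\mu)$, and
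\begin{equation}\label{eq:ibp}
\int\psi\,Lu\,d\mu=-\int\ip{\nabla\psi,\nabla u}\,d\mu\qquad\text{for all bounded Lipschitz }\psi .
\end{equation}

Choose $\eta\in(0,1)$ with $\eta\beta\le\mu/2$. Let $(Z,Y)$ equal $(X',Y')$ with probability $\eta$; otherwise, let $Z=Y$ have law $(\mu-\eta\beta)/(1-\eta)$. Then $Y\sim\mu$, $\E[Y|Z]=Z$, and $Y-Z$ is bounded. The law of $Z$ is $\sigma=\mu+\eta(\alpha-\beta)$, and $\int u\,d\sigma=\int u\,d\mu$. Since $\int Lu\,d\mu=0$, our goal is to show that $\int Lu\,d\sigma\le0$.

Take $X_\tau,\psi_\tau$ from Lemma \ref{lem:jko}. Then $Y-X_\tau$ is bounded. Since $X_\tau$ and $Z$ determine each other,
\begin{equation}\label{eq:drift}
\E[Y-X_\tau|X_\tau]=\tau\nabla\log\psi_\tau(X_\tau).
\end{equation}
We claim that for every $\tau>0$,
\begin{equation}\label{eq:claim}
\E\,u(X_\tau)\le\int u\,d\mu .
\end{equation}
Granting this, Taylor's formula, Lemma \ref{lem:jko} and \eqref{eq:ibp} give
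\[
0\ge\E[u(X_\tau)-u(Z)]=\E\ip{\nabla u(X_\tau),X_\tau-Z}+o(\tau)=\tau\int\psi_\tau\,Lu\,d\mu+o(\tau).
\]
The $\psi_\tau$ are uniformly bounded and $\psi_\tau\mu\to\sigma$ weakly, so $\int Lu\,d\sigma\le0$, as desired.

To prove \eqref{eq:claim}, fix $\tau$ and $a>\int u\,d\mu$. On $(\R^n)^k$, consider the convex, Lipschitz, $G^k$-invariant function
\[
v(x_1,\dots,x_k)=\Big(\sum_{i=1}^ku(x_i)-ka\Big)_+ .
\]
By (a) and Lemma \ref{lem:lin}, there is a monotone $W=(W_1,\dots,W_k)\in L^1(\mu^{\otimes k})$ with source $v-\int v\,d\mu^{\otimes k}$. Let $(\mathbf X,\mathbf Y)$ consist of $k$ independent copies of $(X_\tau,Y)$. Test \eqref{eq:source} with $\phi=\prod_i\psi_\tau(x_i)$, and use \eqref{eq:drift} followed by monotonicity:
\begin{equation}\label{eq:chain}
\begin{split}
\tau\big(\E v(\mathbf X)-\E v(\mathbf Y)\big)&=\E\ip{W(\mathbf X),\mathbf Y-\mathbf X}\\
&\le\E\ip{W(\mathbf Y),\mathbf Y-\mathbf X}=k\,\E\ip{w_k(Y),Y-X_\tau}.
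\end{split}
\end{equation}
Here $w_k(y)=\frac1k\sum_i\E[W_i(\mathbf Y)\,|\,\mathbf Y_i=y]$, and the last equality uses the independence of the copies.

The field $w_k\in L^1(\mu)$ is monotone on $\R^n$, because each $W_i$ is monotone in the $i$-th variable. Testing \eqref{eq:source} with functions of one variable shows that $w_k$ has source
\[
\omega_k(y)=\E\big[v(y,\mathbf Y_2,\dots,\mathbf Y_k)-v(\mathbf Y)\big].
\]
The integrand is at most $|u(y)-u(\mathbf Y_1)|$ in absolute value. By the law of large numbers, it vanishes with probability tending to one as $k\to\infty$. Hence $|\omega_k(y)|\le C(1+|y|)$ and $\omega_k\to0$ pointwise, so $\int(1+|y|^2)|\omega_k|\,d\mu\to0$. We apply Lemma \ref{lem:rigid} to the fixed measure $\mu$, and obtain $\kappa_k\in\fs(\mu)$ with $\|w_k-\kappa_k\|_{L^1(\mu)}\to0$. By antisymmetry and \eqref{eq:drift},
\[
\E\ip{\kappa_k(Y),Y-X_\tau}=\E\ip{\kappa_k(X_\tau),Y-X_\tau}=\tau\int\ip{\kappa_k,\nabla\psi_\tau}\,d\mu=0 .
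\]
As $Y-X_\tau$ is bounded, the right-hand side of \eqref{eq:chain} is $o(k)$. On the left-hand side, $\E v(\mathbf Y)=o(k)$ by the law of large numbers, and $\E v(\mathbf X)\ge k(\E u(X_\tau)-a)$. Therefore $\E u(X_\tau)\le a$. Since $a>\int u\,d\mu$ was arbitrary, \eqref{eq:claim} follows.
\end{proof}

\section{The pointwise criterion}\label{sec:point}

Let $\fg$ be the Lie algebra of $G$, and let $N_x=(\fg x)^\perp$ be the normal space to the orbit of $x$. In this section $U$ is any $G$-invariant locally Lipschitz function.

\begin{lem}\label{lem:cone}
\begin{enumerate}
\item $K_\theta$ is an open subset of $N_\theta$. It consists of those $x$ for which there is $c>0$ with
\begin{equation}\label{eq:cone}
\ip{x,\theta-g\theta}\ge c\,|\theta-g\theta|^2\qquad\text{for all }g\in G.
\end{equation}
\item $h_\theta$ is smooth in a neighborhood of $K_\theta$ in $\R^n$, and $\nabla h_\theta=\theta$ on $K_\theta$.
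\item The map $G\times K_\theta\to\R^n$, $(g,x)\mapsto gx$, is a submersion.
\item If $u\in\cC_G$, then $x\in K_{\nabla u(x)}$ for every $x$.
\end{enumerate}
\end{lem}

\begin{proof}
If $h_\theta(x)=\ip{\theta,x}$, then $\theta$ is a critical point of $\ip{x,\cdot}$ on $G\theta$, so $x\in N_\theta$. The set defined by \eqref{eq:cone} is convex. It is open in $N_\theta$: the orbit is a compact submanifold, so $|\ip{z,\theta-g\theta}|\le C|z||\theta-g\theta|^2$ for $z\in N_\theta$. It is dense in the closed cone, since $|\theta-g\theta|^2=2\ip{\theta,\theta-g\theta}$ shows that adding $\eps\theta$ to a point of that cone yields \eqref{eq:cone}. This proves the first assertion.

For $x\in K_\theta$, the maximum of $\ip{x,\cdot}$ on $G\theta$ is attained only at $\theta$ and is non-degenerate. The implicit function theorem gives the second assertion. Expanding \eqref{eq:cone} along $g=e^{sA}$ gives $\ip{Ax,A\theta}\ge2c|A\theta|^2$ for $A\in\fg$. So no non-zero vector of $\fg\theta=N_\theta^\perp$ is orthogonal to $\fg x$. Thus $\fg x+N_\theta=\R^n$, which is the third assertion.

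Finally, let $\nabla u$ be $\Lambda$-Lipschitz and $\theta=\nabla u(x)$. Then $\nabla u(gx)=g\theta$, and the standard inequality for such convex functions reads
\[
0=u(x)-u(gx)\ge\ip{g\theta,x-gx}+\frac{|\theta-g\theta|^2}{2\Lambda}.
\]
This is \eqref{eq:cone} with $c=1/(2\Lambda)$.
\end{proof}

\begin{prop}\label{prop:FC}
For every closed $G$, property \textup{(F)} implies \textup{(C)}.
\end{prop}

\begin{proof}
Fix $\theta$. The set where $U$ is not differentiable is invariant and null. By Lemma \ref{lem:cone}(3), it meets $K_\theta$ in a null subset of $N_\theta$. So $Lh_\theta$ is defined a.e.\ on $K_\theta$.

Let $Z$ have a smooth compactly supported density on $K_\theta$. Let $e\in N_\theta$ be such that $Z\pm e$ take values in a compact subset of $K_\theta$. Let $u\in\cC_G$ be the Moreau envelope of $h_\theta$ with parameter $s$. For $y\in K_\theta$,
\[
\nabla u(y+s\theta)=\theta,\qquad D^2u(y+s\theta)=D^2h_\theta(y)\big(\Id+sD^2h_\theta(y)\big)^{-1}.
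\]
For small $s$, the vectors $Z$ and $Z\pm e$ lie in $s\theta+K_\theta$. Take independently a Haar-distributed $g\in G$ and a uniform sign $\epsilon$. Then $(gZ,\,g(Z+\epsilon e))$ is a flat pair for $u$; the densities are bounded by Lemma \ref{lem:cone}(3). Apply (F), use the invariance of $Lu$, and let $s\to0$:
\[
2\,\E\,Lh_\theta(Z)\le\E\,Lh_\theta(Z+e)+\E\,Lh_\theta(Z-e).
\]
Thus $Lh_\theta$ has a non-negative distributional Hessian on $K_\theta$, and agrees a.e.\ with a convex function. In particular $\partial_\theta U$ agrees a.e.\ on $K_\theta$ with a continuous function. Since $U$ is locally Lipschitz and $\theta\in N_\theta$, the derivative exists and equals that function everywhere on $K_\theta$.
\end{proof}

\begin{prop}\label{prop:CF}
For every closed $G$, \textup{(C$_0$)} implies \textup{(F)}. If $G$ is polar, \textup{(C)} implies \textup{(F)}.
\end{prop}

\begin{proof}
Let $(X,Y)$ be a flat pair for $u\in\cC_G$, and let $\Theta=\nabla u(X)=\nabla u(Y)$. By Lemma \ref{lem:cone}(4), both $X$ and $Y$ lie in $K_\Theta$. Since $\E u(X)=\E u(Y)$, every convex function $\tilde u$ on $\R^n$ satisfies
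\begin{equation}\label{eq:tilde}
\E(\tilde u-u)(X)\le\E(\tilde u-u)(Y).
\end{equation}

Assume (C$_0$). Take $\tilde u(x)=\E u(x+\sqrt{2t}\,\Gamma)$ with $\Gamma$ standard Gaussian, divide by $t$, and let $t\to0$. Bounded convergence gives $\E\Delta u(X)\le\E\Delta u(Y)$. Jensen's inequality, conditionally on $X$, gives $\E\,\partial_\Theta U(X)\ge\E\,\partial_\Theta U(Y)$. Together these prove (F).

Now assume (C), and let $\Sigma$ be a section. Call $y\in\Sigma$ \emph{regular} if $N_y=\Sigma$. Sard's theorem, applied to the surjection $G\times\Sigma\to\R^n$, shows that a.e.\ $x$ has the form $gy$ with $y$ regular. Regularity is a maximal-rank condition on $A\mapsto Ay$, so the regular points are dense in $\Sigma$. Let $\Delta^Nu(x)$ be the trace of $D^2u(x)$ on $N_x$. We first show that
\begin{equation}\label{eq:split}
Lu(x)=\Delta^Nu(x)+Lh_\theta(x),\qquad\theta=\nabla u(x),\quad\text{for a.e. }x .
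\end{equation}
Differentiating the equivariance of the gradients gives $D^2u(x)Ax=A\theta=D^2h_\theta(x)Ax$ for $A\in\fg$. So the two Hessians have the same trace on $\fg x$. For a.e.\ $x$, the space $N_x$ is a section, and it contains $\theta$; hence $N_x\subset N_\theta$. Since $\nabla h_\theta$ is constant on $K_\theta$, which is open in $N_\theta$, the Hessian $D^2h_\theta(x)$ vanishes on $N_x$. This proves \eqref{eq:split}.

By (C) and the conditional Jensen inequality, $\E\,Lh_\Theta(X)\le\E\,Lh_\Theta(Y)$. Both integrands are bounded, by \eqref{eq:split}. It remains to treat $\Delta^Nu$. Let $\Gamma$ be a standard Gaussian vector in $\Sigma$, let $\Pi$ be the orthogonal projection onto $\Sigma$, and put
\[
\phi_t(y)=\E\,u(y+\sqrt{2t}\,\Gamma)\quad(y\in\Sigma),\qquad\tilde u(x)=\max_{g\in G}\phi_t(\Pi gx).
\]
The function $\tilde u$ is convex and $G$-invariant. We claim that $\tilde u(y)=\phi_t(y)$ for regular $y$. This follows from the easy half of Kostant's convexity theorem \cite{Kos,Dad}, whose proof we recall. Let $G_\Sigma=\{g\in G:\ g\Sigma=\Sigma\}$. If $\xi\in\Sigma$ is regular and $g$ maximizes $\ip{\xi,gy}$, then $gy\in N_\xi=\Sigma$. Hence $\Sigma\subset N_{gy}=g\Sigma$, and $g\in G_\Sigma$. By the density of such $\xi$, the set $\Pi(Gy)$ lies in the convex hull of $G_\Sigma y$. As $\phi_t$ is convex and $G_\Sigma$-invariant, the claim follows.

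Consequently $(\tilde u-u)/t\to\Delta^Nu$ boundedly a.e.\ as $t\to0$. Now \eqref{eq:tilde} gives $\E\Delta^Nu(X)\le\E\Delta^Nu(Y)$, which completes the proof.
\end{proof}

Conditions (C) and (C$_0$) are stable under products. Indeed, for $G_1\times G_2$ and $U_1(x_1)+U_2(x_2)$ we have
\[
K_{(\theta_1,\theta_2)}=K_{\theta_1}\times K_{\theta_2},\qquad h_{(\theta_1,\theta_2)}(x_1,x_2)=h_{\theta_1}(x_1)+h_{\theta_2}(x_2).
\]
A product of polar groups is polar.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (b) implies (a). If $(\mu,G)$ satisfies (a), then so does $(\mu^{\otimes k},G^k)$ for each $k$. By Theorem \ref{thm:F}(2), every tensor power then has property (F). This gives (b) by Theorem \ref{thm:F}(1), and (C) by Proposition \ref{prop:FC}. Conversely, assume (C$_0$), or assume (C) with $G$ polar. The same then holds for each tensor power, and (b) follows from Proposition \ref{prop:CF} and Theorem \ref{thm:F}(1).
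\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Let $G=O(d)$ and $U=\rho(|x|)$. Any line through the origin is a section, and $h_0=0$. For $\theta\ne0$ we have $h_\theta(x)=|\theta||x|$, the cone $K_\theta$ is the open ray through $\theta$, and
\[
Lh_\theta(x)=|\theta|\Big(\frac{d-1}{|x|}-\rho'(|x|)\Big).
\]
So (C) means exactly that $\rho$ is $d$-admissible, and the second part follows from Theorem \ref{thm:main}. For the trivial group and $U=Q$, the function $Lh_\theta=-\partial_\theta Q$ is affine, so (C) holds. The first part follows by taking products and applying Proposition \ref{prop:CF} and Theorem \ref{thm:F}(1).
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{New source measures}

\begin{cor}
Let $s_j(X)$ denote the singular values of a real $a\times b$ matrix $X$, and use the Hilbert--Schmidt metric. Let $\mu$ be a probability measure proportional to $\exp(-\sum_j\rho(s_j(X)))\,dX$, where $\rho$ is locally Lipschitz on $[0,\infty)$ and $\rho'$ is concave on $(0,\infty)$. If $V$ is convex and depends only on the singular values, then the Brenier map from $\mu$ to the normalization of $e^{-V}\mu$ is a contraction.
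\end{cor}

\begin{proof}
We check (C$_0$) for $G=O(a)\times O(b)$. By invariance, we may take $\theta$ diagonal, with scalar blocks $t_1>\dots>t_l>0$ followed by zeros. By the equality case of von Neumann's trace inequality, each $X\in K_\theta$ is block-diagonal, and its blocks $X_1,\dots,X_l$ corresponding to $t_1,\dots,t_l$ are symmetric and positive-definite. Hence $\partial_\theta U(X)=\sum_jt_j\tr\rho'(X_j)$. This is concave, being a sum of trace functions of a concave function. Now apply Proposition \ref{prop:CF} and Theorem \ref{thm:F}(1).
\end{proof}

\begin{example}
The radii in Theorem \ref{thm:radial} may interact. Let $\rho_i$ be $d_i$-admissible, let $c_{ij}\ge0$, and let
\[
U(x)=Q(x_0)+\sum_{i\ge1}\rho_i(|x_i|)-\sum_{1\le i<j}c_{ij}|x_i||x_j| .
\]
The interaction adds to $Lh_\theta$ a non-negative combination of the convex functions $|x_j|$. So (C) holds, and Theorem \ref{thm:radial}(1) remains valid whenever $e^{-U}$ is integrable.
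\end{example}

\begin{example}\label{ex:k1}
A single factor does not detect condition \eqref{eq:adm}. Let $\mu$ be proportional to $e^{-|x|}(1+|x|)^{-1}dx$ on $\R$, and let $\nu$ be an even log-concave perturbation. On $\R_+$, the density of $\mu$ is log-convex, so its hazard rate $r_\mu$ is non-increasing. Also $r_\nu\ge r_\mu$, as $V$ is non-decreasing there. The monotone map $T$ therefore satisfies $T(x)\le x$ and $T'(x)=r_\mu(x)/r_\nu(T(x))\le1$ on $\R_+$. Yet $\rho'(r)=1+1/(1+r)$ is not concave, so the contraction property fails for some tensor power of $\mu$.
\end{example}

\subsection{Smaller symmetry groups}

\begin{cor}
Let $U\in C^1(\R^n)$ be $G$-invariant and satisfy \eqref{eq:tame}.
\begin{enumerate}
\item If $G$ is the group of coordinate sign changes, then \textup{(a)} holds if and only if $U=\sum_i\rho_i(|x_i|)$ with each $\rho_i'$ concave on $\R_+$.
\item If $n\ge2$ and $G=\{\pm\Id\}$, then \textup{(a)} holds if and only if $\mu$ is Gaussian.
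\end{enumerate}
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:radial}(1). For necessity we use (C), together with an elementary fact: a continuous concave function on a closed half-space which is affine on one line is affine, with the same slope, on all parallel lines.

In the first case, $\partial_iU$ is concave on $K_{e_i}=\{x_i>0\}$ and vanishes on $\{x_i=0\}$. So it depends only on $x_i$.

In the second case, $\partial_\theta U$ is odd, and concave on $\{\ip{x,\theta}\ge0\}$. It is therefore linear on each line $\R e$ with $e\perp\theta$. It follows that the distribution $\partial_e\partial_\theta U$ is constant whenever $e\perp\theta$. Thus $\partial_i\partial_jU$ and $\partial_i^2U-\partial_j^2U$ are constant for $i\ne j$, and all third derivatives of $U$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $G$ be generated by the maps $x_i\mapsto-x_i$, $i\ge1$, and let $\nu'$ be the image of $\nu$ under $y\mapsto y/\lambda$. Let $\alpha$ and $\beta=e^{-\Phi}dy$ be $\mu$ and $\nu'$ conditioned on $B_R$. Then $\Phi(y)-U(\lambda y)$ is convex, and we take it lower semi-continuous. Apply Lemma \ref{lem:proj}. Since $f$ is invariant and $\Theta\in\partial f(X_0)\cap\partial f(Y_0)$, both $X_0$ and $Y_0$ lie in the cone
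\[
\{y:\ \ip{y_i,\Theta_i}\ge0\text{ for all }i\ge1\}.
\]
On this cone $|y_i+\Theta_i|\ge|y_i|$. For $y_i\ne0$ and $p=p_i$, we therefore have
\[
D^2\big(|y_i+\Theta_i|^p\big)\le p|y_i|^{p-2}\Id\le\lambda^pp(p-1)|y_i|^{p-2}\Id\le D^2\big(|\lambda y_i|^p\big).
\]
Also $Q(\lambda y_0)-Q(y_0+\Theta_0)$ is convex, since $\lambda\ge1$. Hence $y\mapsto\Phi(y)-U(y+\Theta)$ is convex on the cone, and Jensen's inequality gives
\[
\E[\Phi(X_0)-U(X_1)]\le\E[\Phi(Y_0)-U(Y_1)].
\]
The zero potential satisfies (C$_0$), and hence (F). Adding the conclusion of Lemma \ref{lem:ent} for that potential, we obtain \eqref{eq:key}. As in the proof of Theorem \ref{thm:F}(1), the Brenier map from $\mu$ to $\nu'$ is a contraction. Multiplying it by $\lambda$ gives the Brenier map from $\mu$ to $\nu$.
\end{proof}

\section{The heat flow revisited}\label{sec:heat}

It remains to prove Theorem \ref{thm:F}(3). We use the following known fact; see \cite{JKO}, \cite[Chapters 4 and 11]{AGS} and \cite[Section 9]{AGS2}. Suppose that $U+C|x|^2$ is convex, and that $\sigma=\psi\mu$ has finite second moment and finite entropy relative to $\mu$. Then the functional
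\begin{equation}\label{eq:JKO}
\pi\mapsto H(\pi|\mu)+\frac1{2\tau}\cW_2^2(\pi,\sigma)
\end{equation}
has a unique minimizer $J_\tau\sigma$, and $(J_{t/j})^j\sigma\to(P_t\psi)\mu$ weakly as $j\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:F}(3)]
Assume (F), and let $\sigma$ be a $G$-perturbation with finite second moment and entropy. We show that $\pi=J_\tau\sigma$ is again a $G$-perturbation. By uniqueness, $\pi$ is invariant. Let $\alpha_R$ be the normalization of $\min(d\pi/d\mu,R)\mathbf 1_{B_R}\mu$, and let $\beta_R$ be $\sigma$ conditioned on $B_R$. Apply Lemma \ref{lem:proj} to this pair, and let $\pi_R$ be the law of $Y_1$. By that lemma and \eqref{eq:key},
\[
\cW_2(\pi_R,\beta_R)\le\cW_2(\alpha_R,\beta_R),\qquad H(\pi_R|\mu)\le H(\alpha_R|\mu).
\]
As $R\to\infty$, we have $\alpha_R\to\pi$ and $\beta_R\to\sigma$ in $\cW_2$, and $H(\alpha_R|\mu)\to H(\pi|\mu)$. So $\pi_R$ is a minimizing sequence for \eqref{eq:JKO}, and it converges weakly to $\pi$. By Lemma \ref{lem:compact}, the optimal map from $\pi$ to $\sigma$ is $\Id-\nabla u$ for some $u\in\cC_G$. Comparing $\pi$ with its images under $\Id+s\xi$, where $\xi\in C_c^\infty(\R^n;\R^n)$, gives
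\[
\int\big(\ip{\nabla(U+u/\tau),\xi}-\operatorname{div}\xi\big)\,d\pi=0 .
\]
Thus $\pi$ is proportional to $e^{-u/\tau}\mu$, as claimed.

Iterating, $(J_{t/j})^j\sigma=\psi_j\mu$ with $\psi_j$ log-concave. The measures $\psi_j\,dx$ converge vaguely to $P_t(d\sigma/d\mu)\,dx$, and log-concavity is preserved under such limits \cite{Bor}. A general $G$-perturbation is handled by conditioning on large balls and using the continuity of $P_t$ on $L^1(\mu)$.

Conversely, assume that $P_t$ preserves the log-concavity of $G$-perturbations, and let $(X,Y)$ be a flat pair for $u\in\cC_G$. As in Section \ref{sec:nec}, we may assume that $u$ is Lipschitz. By adding a multiple of the Moreau envelope of $(|x|-R)_+$, with $R$ large, we may also assume that $u$ is bounded below. The convex functions $-\eps^{-1}\log P_t(e^{-\eps u})$ converge a.e.\ to $P_tu$ along a sequence $\eps\to0$, so $P_tu$ is convex. By \eqref{eq:ibp}, $P_tu-u=\int_0^tP_s(Lu)\,ds$, and so $(P_tu-u)/t\to Lu$ in $L^1(\mu)$. Applying \eqref{eq:tilde} with $\tilde u=P_tu$, dividing by $t$ and letting $t\to0$ gives (F).
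\end{proof}

\end{document}
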